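\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\set}{\mathcal}
\DeclareMathOperator{\scope}{sc}

\begin{document}
\title{Hardness of Approximating Common Information\\
with an Application to Almost Equiprobable Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a pair of random variables with at most $n$ values each, Wyner's common information and the common entropy lie between $0$ and $\log n$. This paper shows that little more can be determined efficiently. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm approximates either quantity within an additive error of $\log n/(\log\log n)^c$, where $c$ is a constant. Under the gap version of ETH, none has error $o(\log n)$. The common entropy is also shown to be NP-hard to approximate within a fixed additive error. Both quantities remain NP-hard to compute when the largest joint probability is at most $\rho$ times the smallest, for any fixed $\rho>1$. The earlier hardness results of Bruno and Vaccaro concern errors that vanish as the alphabets grow. Our results answer their questions on fixed errors and on almost equiprobable distributions, with one qualification: for Wyner's common information, hardness at a fixed error rests on ETH rather than on $\mathrm{P}\neq\mathrm{NP}$.
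\end{abstract}

\section{Introduction}

Wyner's common information \cite{Wyner75} is the least rate of shared randomness with which two terminals can approximately simulate a pair of dependent sources. The common entropy of Kumar, Li and El Gamal \cite{KLE14} is its one-shot counterpart for exact simulation. These quantities appear in distributed simulation and source coding (see \cite{YuTan22}), and in lower bounds on nonnegative rank \cite{BraunP13}. Each is defined by a non-convex optimization over an auxiliary random variable, and closed forms are known only for special sources \cite{Witsenhausen76,YuTan22}.

Bruno and Vaccaro \cite{BrunoV26} recently proved that both quantities are NP-hard to compute, even for strictly positive tables of joint probabilities. The additive errors which they exclude decrease with the alphabet sizes, so their results leave room for a polynomial-time approximation scheme. In \cite[Section~VII]{BrunoV26}, they ask whether approximation within some fixed additive error is NP-hard for each quantity. They also ask whether hardness persists when all $L$ entries of the table lie between two fixed multiples of $1/L$. These two questions are the subject of the present paper.

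One elementary step in our proofs (Lemma~\ref{lem:maj}) is a simple case of the method used by Sason \cite{Sason18}, following Cicalese {\em et al.} \cite{CGV18}. A distribution whose extreme masses are constrained is majorized by an explicit vector, and Schur-concavity then bounds all of its R\'enyi entropies, whatever the size of its support. We apply the lemma to the auxiliary random variable. Its masses are constrained because each of them is the mass of a rank-one matrix lying below the given table. The second question of \cite{BrunoV26} concerns precisely the class of distributions studied in \cite{Sason18}.

The main work is to construct tables for which these constraints depend on the answer to a hard problem, and here we borrow from other areas. Tables indexed by partial assignments originate in birthday repetition \cite{AIM14} and its use for dense subgraphs \cite{BKRW17,Manurangsi17}. Our count of the values available to each bit is adapted from Manurangsi \cite{Manurangsi17}. One large rank-one submatrix does not suffice for common information, since the whole table must be a mixture of such submatrices, and it must be written down without knowing a solution. Feige and Kilian \cite{FeigeK98} overcame the analogous obstacle for the chromatic number by zero knowledge. We do the same, with secret sharing in the style of \cite{ISW03,KPT97}.

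Section~\ref{sec:prelim} collects the definitions and the known results which are needed. Section~\ref{sec:eth} excludes errors of almost logarithmic size for both quantities under ETH (Theorem~\ref{thm:eth}). Section~\ref{sec:np} proves that a fixed error is NP-hard for the common entropy and its R\'enyi versions (Theorem~\ref{thm:np}). Section~\ref{sec:flat} applies both constructions to almost equiprobable distributions (Theorem~\ref{thm:flat}). Several lemmata are proved in the appendices.

\section{Notation and Preliminaries}
\label{sec:prelim}

Logarithms are natural. We use the following notation:
\begin{itemize}
\item $\eta(t):=-t\log t$, and $h(t):=\eta(t)+\eta(1-t)$;
\item $H_\alpha$ is the R\'enyi entropy of order $\alpha$, $H=H_1$, and $D(\cdot\|\cdot)$ is the relative entropy;
\item a {\em table} is a finite nonnegative matrix $M$, its {\em mass} $|M|$ is the sum of its entries, and it is a {\em probability table} if $|M|=1$;
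\item the {\em size} $n$ of a table is the larger of its two dimensions;
\item as in \cite{Sason18}, $\set{P}_L(\rho)$ is the set of probability mass functions with $L$ positive masses whose ratios are at most $\rho$.
\end{itemize}

\begin{definition}[decomposition]
A {\em decomposition} of a table $M$ is a finite sum $M=\sum_w m_w\,a_wb_w^{\mathsf T}$, where $m_w>0$, and $a_w$ and $b_w$ are probability mass functions on the rows and on the columns. The summands are its {\em components}. Taking the supremum and infimum over all decompositions, let
\begin{align}
\Phi(M):=\sup\sum_w m_w\bigl(H(a_w)+H(b_w)\bigr),\qquad \Psi(M):=\inf\sum_w\eta(m_w).
\end{align}
\end{definition}

If $(X,Y)$ has the probability table $P$, then the decompositions of $P$ correspond to the finite-valued random variables $W$ given which $X$ and $Y$ are independent.

\begin{definition}[common information \cite{Wyner75,KLE14}]
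With infima over all such $W$, let
\begin{align}
C(P):=\inf I(X,Y;W),\qquad G_\alpha(P):=\inf H_\alpha(W).
\end{align}
Here $C$ is {\em Wyner's common information}, and $G:=G_1$ is the {\em common entropy}.
\end{definition}

All these quantities lie in $[0,\log n]$. For every nonzero table $M$,
\begin{align}
\label{eq:scale}
C\Bigl(\frac{M}{|M|}\Bigr)=H\Bigl(\frac{M}{|M|}\Bigr)-\frac{\Phi(M)}{|M|},\qquad
G\Bigl(\frac{M}{|M|}\Bigr)=\frac{\Psi(M)}{|M|}+\log|M|.
\end{align}

A nonnegative vector is {\em majorized} by another one with the same sum if, for every $l$, the sum of its $l$ largest entries does not exceed that of the other. The next lemma is the elementary form of the extremal argument in \cite[Lemmata~1 and~2]{Sason18} in which only the largest mass is constrained.

\begin{lemma}
\label{lem:maj}
Let $(m_w)$ be a nonnegative vector with sum $s$ and with entries at most $\tau$. It is majorized by $(\tau,\ldots,\tau,s-\tau\lfloor s/\tau\rfloor,0,\ldots)$, and
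\begin{align}
\sum_w\eta(m_w)\geq s\log\frac1\tau,\qquad \sum_w m_w^\alpha\leq s\tau^{\alpha-1}\quad(\alpha>1).
\end{align}
In particular, if $s=1$, its R\'enyi entropy of each order $\alpha\in[1,\infty]$ is at least $\log\frac1\tau$.
\end{lemma}
\begin{IEEEproof}
The $l$ largest entries sum to at most $\min\{l\tau,s\}$, which is the corresponding sum for the stated vector. The two sums are, respectively, Schur-concave and Schur-convex \cite{MOA}, and the stated vector satisfies both inequalities.
\end{IEEEproof}

Algorithms receive tables with rational entries, and all errors are additive. A 3-CNF formula with $N$ clauses is called {\em regular} if each clause has three distinct variables and each variable occurs in at most $d_0$ clauses. It is called {\em far} if every assignment violates at least $\delta_0N$ clauses.

\begin{proposition}[\cite{Dinur07}, with \cite{BenSassonS08,PY91}]
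\label{prop:pcp}
For suitable constants $c_0,d_0,\delta_0>0$, a 3-CNF formula with $s$ clauses can be mapped in polynomial time to a regular formula with $N=O(s\log^{c_0}s)$ clauses. The new formula is satisfiable if the original one is, and it is far otherwise.
\end{proposition}

\begin{proposition}[\cite{AlimontiK00,BermanK99}]
\label{prop:mis}
For some $\delta_1>0$, it is NP-hard to approximate the independence number of a cubic graph with $N$ vertices within $\delta_1N$.
\end{proposition}

ETH implies that the satisfiability of 3-CNF formulas with $s$ clauses cannot be decided in time $2^{o(s)}$ \cite{IPZ01}. Gap-ETH \cite{Dinur16,MR17} is used in its bounded-occurrence form: for some $d_0,\delta_0,\gamma>0$, no algorithm distinguishes satisfiable regular formulas from far ones in time $O(2^{\gamma N})$.

\section{An Almost Logarithmic Gap for Both Quantities}
\label{sec:eth}

In this section, a regular formula with $N$ clauses is turned into a probability table whose common information reveals whether the formula is satisfiable or far. Implied constants depend only on $d_0$ and $\delta_0$. Let
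\begin{align}
t:=4d_0+5,\qquad k:=t^3,\qquad d:=d_0t^2.
\end{align}
We first replace the formula by a system of equations modulo~2.
\begin{itemize}
\item Each variable $v$ occurring in the formula receives $t$ bits $u_{v,1},\ldots,u_{v,t}$, called its {\em shares}. Their sum represents the value of $v$.
\item Consider a clause on the variables $v_1,v_2,v_3$. Put $\bar u_{v,l}:=u_{v,l}$, except that $\bar u_{v,1}:=u_{v,1}+1$ if $v$ is not negated in this clause. Thus $\sum_l\bar u_{v,l}=1$ exactly when the literal of $v$ is false. The clause receives its own array of bits $r_{g,\mathbf l}$, with $g\in\{1,\ldots,t\}$ and $\mathbf l\in\{1,\ldots,t\}^3$. It also receives the {\em horizontal} and {\em vertical checks}
\begin{align}
\label{eq:checks}
\sum_{\mathbf l}r_{g,\mathbf l}=0\quad\text{for each }g,\qquad
\sum_g r_{g,\mathbf l}=\bar u_{v_1,l_1}\bar u_{v_2,l_2}\bar u_{v_3,l_3}\quad\text{for each }\mathbf l.
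\end{align}
\end{itemize}
Adding all the equations in \eqref{eq:checks} shows that they can hold together only if the shares satisfy the clause. Each check involves at most $k$ bits, and each bit is involved in at most $d$ checks.

An {\em item} is a bit or a check. Its {\em scope} is the bit itself, or the set of bits in the check. For a set $J$ of items, let $\scope(J)$ be the union of their scopes, and let
\begin{align}
\dim J:=|\scope(J)|-(\text{number of checks in }J).
\end{align}
The items are partitioned into at most $4N$ {\em blocks} of bounded size. The shares of a variable form one block, and the array and checks of a clause form one block. A set of items is {\em sparse} if it has at most two items in each block.

\begin{lemma}
\label{lem:zk}
Let $J$ range over the sets with at most four items in each block.
\begin{enumerate}[a)]
\item Exactly $2^{\dim J}$ assignments to $\scope(J)$ satisfy the checks in $J$.
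\item If the formula is satisfiable, there is a random assignment $\mathbf z$ to all the bits which always satisfies all checks and whose restriction to $\scope(J)$, for every $J$, is equiprobable on the assignments in a).
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:zk}.
\end{IEEEproof}

Let $\lambda>0$ be rational and smaller than a sufficiently small constant, and let
\begin{align}
\mu:=\frac{\lambda^2}{2^{k+3}d},\qquad \Gamma:=\tfrac12\delta_0\mu N=\Theta(\lambda^2N).
\end{align}
An item $j$ has weight $\lambda_j:=\lambda$ if it is a bit, and $\lambda_j:=\mu$ if it is a check. Put $\omega(S):=\prod_{j\in S}\lambda_j$, and let the weight of a family of sets be the sum of the weights of its members.

Choose a nonempty family $\set S$ of sparse sets of items, and a nonempty family $\set T$ of sparse sets of bits. Define the distributions $\nu(S):=\omega(S)/\omega(\set S)$ on $\set S$ and $\nu'(T):=\omega(T)/\omega(\set T)$ on $\set T$. The table $P$ is as follows.
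\begin{itemize}
\item Its rows are the pairs $x=(S,\sigma)$, where $S\in\set S$ and $\sigma$ is an assignment to $\scope(S)$ satisfying the checks in $S$.
\item Its columns are the pairs $y=(T,\tau)$, where $T\in\set T$ and $\tau$ is an assignment to $T$.
\item Its entries are
\begin{align}
\label{eq:table}
P(x,y):=\begin{cases}\nu(S)\,\nu'(T)\,2^{-\dim(S\cup T)},&\text{if $\sigma$ and $\tau$ agree on }\scope(S)\cap T,\\ 0,&\text{otherwise.}\end{cases}
\end{align}
\end{itemize}
By Lemma~\ref{lem:zk}-a), $P$ is a probability table under which $(S,T)\sim\nu\times\nu'$, whether or not the formula is satisfiable. The loss due to restricting the sets to $\set S$ and $\set T$ is measured by
\begin{align}
\kappa:=\log\frac{Z_*}{\omega(\set S)\,\omega(\set T)},\qquad
Z_*:=\prod_{\text{items }j}(1+\lambda_j)\prod_{\text{bits }i}(1+\lambda).
\end{align}

For a set $A$ of rows and an item $j$, let $A_j$ be the set of restrictions of $\sigma$ to the scope of $j$, taken over all $(S,\sigma)\in A$ with $j\in S$. For a set $B$ of columns and a bit $i$, define $B_i$ in the same way. Let
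\begin{align}
Z_A:=\prod_{\text{items }j}(1+\lambda_j|A_j|),\qquad Z_B:=\prod_{\text{bits }i}(1+\lambda|B_i|).
\end{align}
Let $q_A$ be the product distribution in which each item $j$ is either absent, with weight $1$, or present with a value in $A_j$, each value having weight $\lambda_j$. A row in $A$ is determined by its items and their values, and its probability under $q_A$ is $\omega(S)/Z_A$. Hence every distribution $a$ with support $A$ satisfies
\begin{align}
\label{eq:gibbs}
H(a)+\E_a[\log\omega(S)]=\log Z_A-D(a\|q_A).
\end{align}
The distribution $q_B$, and the same identity for columns, are obtained likewise.

\begin{lemma}
\label{lem:rect}
If the formula is far and $P$ is positive on $A\times B$, then $Z_AZ_B\leq Z_*\,\mathrm e^{-\Gamma}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rect}.
\end{IEEEproof}

\begin{lemma}
\label{lem:couple}
Let $a$ and $b$ be distributions on the rows and columns, with supports $A$ and $B$. They have a coupling under which
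\begin{align}
\E\,|\scope(S)\cap T|\leq D(a\|q_A)+D(b\|q_B).
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:couple}.
\end{IEEEproof}

\begin{lemma}
\label{lem:gap}
The table $P$, of size $n$, has the following properties.
\begin{enumerate}[a)]
\item Let $C_0:=H(P)-H(\nu)-H(\nu')$. If the formula is satisfiable, then $C(P)\leq C_0$. If it is far, then $C(P)\geq C_0+\Gamma-\kappa$.
\item Suppose that $\dim S=D_1$ for all $S\in\set S$ and $|T|=D_2$ for all $T\in\set T$. Let $G_0:=(D_1+D_2)\log2$ and $\alpha\in[1,\infty]$. If the formula is satisfiable, then
\begin{align}
G_\alpha(P)\leq G_0+3\log\log(3n^2)+4.
\end{align}
If it is far, then $G_\alpha(P)\geq G_0+\Gamma-\kappa$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
{\em Satisfiable formulas.} For an assignment $z$ satisfying all checks, let $a_z$ draw $S\sim\nu$ and read $\sigma$ from $z$. Let $b_z$ draw $T\sim\nu'$ and read $\tau$ from $z$. By Lemma~\ref{lem:zk}-b) with $J=S\cup T$,
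\begin{align}
\label{eq:mix}
P=\E\bigl[a_{\mathbf z}b_{\mathbf z}^{\mathsf T}\bigr].
\end{align}
Since $H(a_z)=H(\nu)$ and $H(b_z)=H(\nu')$, this gives $C(P)\leq C_0$.

In the setting of b),
\begin{align}
\label{eq:dim}
\dim(S\cup T)=D_1+D_2-|\scope(S)\cap T|.
\end{align}
Therefore, if $P(x,y)>0$, then $\mathbf z$ agrees with both $x$ and $y$ with probability at least $\mathrm e^{-G_0}$. Put $\zeta:=1/\log(3n^2)$, and draw $r:=\lceil3\zeta^{-3}\mathrm e^{G_0}\rceil$ independent copies of $\mathbf z$. By the Chernoff bound, the average of their matrices $a_zb_z^{\mathsf T}$ exceeds $(1+\zeta)P$ at a given entry with probability at most $\exp(-\zeta^2r\mathrm e^{-G_0}/3)\leq1/(3n^2)$. Fix an outcome in which this happens at no entry. Use these $r$ matrices with masses $1/(r(1+\zeta))$, and decompose the remainder, whose mass is less than $\zeta$, into single entries. This gives
\begin{align}
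G_\alpha(P)\leq G(P)\leq\log2+\log r+\zeta\log n^2\leq G_0+3\log\log(3n^2)+4.
\end{align}

{\em Far formulas.} Let $m\,ab^{\mathsf T}$ be a component of any decomposition of $P$, and let $A,B$ be the supports of $a,b$. Then $P$ is positive on $A\times B$. By \eqref{eq:gibbs} and Lemma~\ref{lem:rect},
\begin{align}
\label{eq:comp}
H(a)+H(b)+\E_a[\log\omega(S)]+\E_b[\log\omega(T)]\leq\log Z_*-\Gamma-D(a\|q_A)-D(b\|q_B).
\end{align}
Drop the two relative entropies and average over the components. Since
$\E_\nu[\log\omega(S)]=\log\omega(\set S)-H(\nu)$, and similarly for $\nu'$, we get $\Phi(P)\leq H(\nu)+H(\nu')-\Gamma+\kappa$. This proves a).

For b), the inequality $m\,a(x)b(y)\leq P(x,y)$ and \eqref{eq:dim} show that, on $A\times B$,
\begin{align}
\log m\leq\log\frac{\omega(S)}{a(x)}+\log\frac{\omega(T)}{b(y)}-\log\bigl(\omega(\set S)\,\omega(\set T)\bigr)-G_0+|\scope(S)\cap T|\log2.
\end{align}
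Take expectations under the coupling of Lemma~\ref{lem:couple}, and use \eqref{eq:comp}. The relative entropies pay for the last term, so $\log m\leq-G_0-\Gamma+\kappa$. This holds for every mass of $W$, and Lemma~\ref{lem:maj} completes the proof.
\end{IEEEproof}

Choosing $\lambda$, $\set S$ and $\set T$ now gives the first main result.

\begin{theorem}
\label{thm:eth}
There is an absolute constant $c$ such that the following hold for $C$, and for $G_\alpha$ with any fixed $\alpha\in[1,\infty]$, on probability tables of size $n$.
\begin{enumerate}[a)]
\item Under ETH, no polynomial-time algorithm has additive error at most $\log n/(\log\log n)^c$ for all large $n$.
\item Under Gap-ETH, no polynomial-time algorithm has additive error $o(\log n)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Assume that $N$ is large and $\lambda\geq N^{-1/4}$. Form a random set $S$ by including each item $j$ independently with probability $\lambda_j/(1+\lambda_j)$. Form a random set $T$ of bits in the same way. Then
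\begin{align}
\label{eq:kappa}
\mathrm e^{-\kappa}=\Pr[S\in\set S]\,\Pr[T\in\set T].
\end{align}
Each block contains three or more items of $S$ with probability $O(\lambda^3)$, independently of the others. Thus $S$ is sparse with probability $\exp(-O(\lambda^3N))$. Let $\ell=\Theta(\lambda N)$ be $2\lambda$ times the number of items. Conditioning on sparsity does not increase $\E|S|$, so $|S|\leq\ell$ with conditional probability at least $\frac12$. Finally, $\dim S$ has $O(N)$ possible values.

Let $\set S$ consist of the sparse sets with $|S|\leq\ell$ and $\dim S=D_1$, where $D_1$ maximizes the probability of this family. Choose $\set T$ and $D_2$ in the same way. Then
\begin{align}
\kappa=O(\lambda^3N+\log N),\qquad \Omega(\lambda N)\leq\log n\leq O\bigl(\lambda N\log\tfrac1\lambda\bigr).
\end{align}
The lower bound on $n$ follows from $n\geq\omega(\set T)\geq\mathrm e^{-\kappa}(1+\lambda)^N$, and the upper bound from counting the sets with at most $\ell$ items. Take $1/\lambda$ to be an integer. By enumeration, the families, the table and the thresholds $C_0,G_0$ (within an error of $1$) are computed in time $\exp(O(\lambda N\log\frac1\lambda))$. Since $\lambda$ is small, both parts of Lemma~\ref{lem:gap} separate satisfiable formulas from far ones by a gap of $\Omega(\lambda^2N)$.

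For a), start from a formula with $s$ clauses, apply Proposition~\ref{prop:pcp}, and take $1/\lambda=\lceil(\log N)^{c_0+2}\rceil$ and $c=c_0+3$. Then $\lambda N\log\frac1\lambda=o(s)$, while $\log n/(\log\log n)^c=o(\lambda^2N)$. The algorithm would therefore decide satisfiability in time $2^{o(s)}$.

For b), take a constant $\lambda$ so small that constructing the table and running the algorithm take time $O(2^{\gamma N})$. The gap is then $\Omega(N)$ and the error is $o(N)$, contradicting Gap-ETH.
\end{IEEEproof}

\begin{remark}
The output $0$ always has error at most $\log n$. Hence, under Gap-ETH, no polynomial-time algorithm improves this order of magnitude. The errors excluded in \cite{BrunoV26} decrease with $n$, whereas the error excluded in Theorem~\ref{thm:eth}-a) is $(\log n)^{1-o(1)}$.
\end{remark}

\begin{remark}
Bounding a mass of $W$ through a coupling of its two conditional distributions is an idea from the work of Yu and Tan on exact common information \cite{YuTan20}. The coupling in Lemma~\ref{lem:couple} combines a sequential construction in the manner of Marton \cite{Marton86} with a simple case of domination by product measures \cite{LSS97}.
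\end{remark}

\begin{remark}
\label{rem:poly}
Tables of polynomial size give an inverse polynomial gap. Take $\lambda=N^{-3}$, and let $\set S$ and $\set T$ contain all the sets with at most two items or bits, respectively. By \eqref{eq:kappa}, $\kappa=O((\lambda N)^3)=O(N^{-6})$, whereas $\Gamma=\Theta(N^{-5})$. By Lemma~\ref{lem:gap}-a) and Proposition~\ref{prop:pcp}, it is NP-hard to approximate $C$ within $N^{-6}$ on these tables. They have size $O(N^2)$, and their positive entries are at least $N^{-O(1)}$. We do not obtain a constant gap for $C$ with tables of polynomial size, so its NP-hardness at a fixed error remains open.
\end{remark}

\section{NP-Hardness of the Common Entropy at a Fixed Error}
\label{sec:np}

For the common entropy, a fixed error can be excluded assuming only $\mathrm P\neq\mathrm{NP}$. Fix $\alpha\in[1,\infty)$; implied constants in this section depend only on $\alpha$. Let $(V,E)$ be a cubic graph with $N$ vertices and independence number $\iota$, and let $\varepsilon>0$ be a small rational number. The table $M$ has rows $x_v,x_e$ and columns $y_v,y'_v,y_e$, for $v\in V$ and $e\in E$. Its nonzero entries are
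\begin{itemize}
\item the {\em anchor} of each vertex $v$, namely $M(x_v,y_v)=1$;
\item the seven {\em light entries} of each vertex $v$, namely $M(x_v,y'_v)=M(x_v,y_e)=M(x_e,y_v)=\varepsilon$ for $e\ni v$;
\item $M(x_e,y_f)=\varepsilon^2$ whenever $e\cap f\neq\emptyset$, including $e=f$.
\end{itemize}
Each row and column has at most seven nonzero entries, and $|M|=N(1+7\varepsilon+\frac{15}2\varepsilon^2)$.

\begin{lemma}
\label{lem:graph}
For all sufficiently small $\varepsilon$,
\begin{align}
\label{eq:graph1}
\Psi(M)=\bigl(\tfrac52N-\iota\bigr)\,\varepsilon\log\tfrac1\varepsilon+O(\varepsilon N).
\end{align}
If $\alpha>1$, then, with the supremum over all decompositions of $M$,
\begin{align}
\label{eq:graph2}
\sup\sum_wm_w^\alpha=N+\alpha\varepsilon\bigl(\tfrac92N+\iota\bigr)+O\bigl((\varepsilon^2+\varepsilon^\alpha)N\bigr).
\end{align}
\end{lemma}
\begin{IEEEproof}
{\em A decomposition.} Let $I$ be a maximum independent set. Charge each edge to one of its endpoints, choosing the endpoint in $I$ if there is one. For $v\in I$, use the row $x_v$ of $M$ as a component. For $v\notin I$, use the submatrix with the rows $x_v$ and $x_e$, for the edges $e\ni v$ not charged to $v$, and the columns $y_v$ and $y_f$, for all $f\ni v$. These submatrices have rank one, and they share no entry. Each has mass at least $1$.

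They leave out $|E|+N-\iota=\frac52N-\iota$ light entries and $O(N)$ entries equal to $\varepsilon^2$, which we use as separate components. Since $\eta\leq0$ on $[1,\infty)$, this gives the upper bound in \eqref{eq:graph1}. The inequality $(1+z)^\alpha\geq1+\alpha z$ gives the lower bound in \eqref{eq:graph2}.

{\em Structure of an arbitrary decomposition.} A component which is positive at the anchor of $v$ is said to {\em belong} to $v$. It is confined to the rows $x_v,x_e$ and the columns $y_v,y'_v,y_e$ with $e\ni v$. It therefore meets no anchor or light entry of another vertex. The components belonging to $v$ have total mass in $[1,1+8\varepsilon]$, of which at most $8\varepsilon$ lies outside the anchor. A component which belongs to no vertex has mass at most $49\varepsilon$.

Let $R_v$ be a component with the largest value at the anchor of $v$, and write this value as $1-t_v$. Put $K:=8$ when proving \eqref{eq:graph1}, and $K:=8\alpha/(\alpha-1)$ when proving \eqref{eq:graph2}. Call $v$ {\em good} if $t_v\leq K\varepsilon$, and {\em bad} otherwise. Call a component {\em small} if it belongs to no vertex, or if it belongs to a good vertex $v$ and is not $R_v$. Every small component has mass at most $(K+49)\varepsilon$.

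For a good vertex $v$ and $e\ni v$, define numbers in $[0,1]$ by
\begin{align}
R_v(x_e,y_v)=\varepsilon p_{v,e},\qquad R_v(x_v,y_e)=\varepsilon q_{v,e},\qquad R_v(x_v,y'_v)=\varepsilon q_v.
\end{align}
For a bad vertex, set all these numbers to zero. Let
\begin{align}
d_v:=(1-q_v)+\sum_{e\ni v}(2-p_{v,e}-q_{v,e}).
\end{align}
Since $R_v$ has rank one and $R_v(x_v,y_v)\leq1$, the entries $M(x_e,y'_v)=0$ and $M(x_e,y_e)=\varepsilon^2$ impose
\begin{align}
p_{v,e}\,q_v=0,\qquad \sum_{v\in e}p_{v,e}\,q_{v,e}\leq1.
\end{align}
Let $U:=\{v:q_v>0\}$, and let $e(U)$ be the number of edges inside $U$. As $2-p-q\geq1-pq$ on $[0,1]^2$, every edge contributes at least $1$ to $\sum_vd_v$. An edge inside $U$ contributes at least $2$, and a vertex outside $U$ has $1-q_v=1$. Deleting one endpoint of each edge inside $U$ shows that $\iota\geq|U|-e(U)$. Hence
\begin{align}
\label{eq:deficit}
\sum_vd_v\geq|E|+e(U)+N-|U|\geq\tfrac52N-\iota.
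\end{align}

{\em The lower bound in \eqref{eq:graph1}.} Each $R_v$ contributes at least $\eta(1+8\varepsilon)\geq-9\varepsilon$ to $\sum_w\eta(m_w)$. The small components have total mass at least $\varepsilon\sum_{v\text{ good}}d_v$, so by Lemma~\ref{lem:maj} they contribute at least this mass times $\log\frac1{57\varepsilon}$.

Now let $v$ be bad, so that $d_v=7$. If $t_v\leq\frac12$, the components belonging to $v$ other than $R_v$ have total mass in $[8\varepsilon,\frac35]$. Since $\eta$ is subadditive and concave, they contribute at least $\eta(8\varepsilon)$. If $t_v>\frac12$, all components belonging to $v$ have mass at most $\frac35$, and by Lemma~\ref{lem:maj} they contribute at least $\log\frac53$ together. In either case, the total contribution of $v$ is at least $7\varepsilon\log\frac1{57\varepsilon}-9\varepsilon$. Thus
\begin{align}
\sum_w\eta(m_w)\geq\varepsilon\log\frac1{57\varepsilon}\,\sum_vd_v-9\varepsilon N,
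\end{align}
and \eqref{eq:deficit} gives the claim.

{\em The upper bound in \eqref{eq:graph2}.} For a good vertex, $|R_v|\leq1+\varepsilon(7-d_v)+9\varepsilon^2$, so that $|R_v|^\alpha\leq1+\alpha\varepsilon(7-d_v)+O(\varepsilon^2)$. For a bad vertex, Lemma~\ref{lem:maj} bounds the contribution of its components by
\begin{align}
(1+8\varepsilon)\bigl(1-(K-8)\varepsilon\bigr)^{\alpha-1}\leq1=1+\alpha\varepsilon(7-d_v).
\end{align}
The small components have total mass $O(\varepsilon N)$, and by Lemma~\ref{lem:maj} they contribute $O(\varepsilon^\alpha N)$. Summing and using \eqref{eq:deficit} completes the proof.
\end{IEEEproof}

\begin{theorem}
\label{thm:np}
For every $\alpha\in[1,\infty)$, there is a constant $\varepsilon_\alpha>0$ such that it is NP-hard to approximate $G_\alpha$ within $\varepsilon_\alpha$. This holds even for probability tables with at most seven nonzero entries in each row and column. In particular, it holds for the common entropy.
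\end{theorem}
\begin{IEEEproof}
Suppose that $G_\alpha(M/|M|)$ is known within $\varepsilon^2$. If $\alpha=1$, then \eqref{eq:scale} and \eqref{eq:graph1} determine $\iota/N$ within $O(1/\log\frac1\varepsilon)$. If $\alpha>1$, then the left side of \eqref{eq:graph2} is determined within a factor $1+O(\varepsilon^2)$, and hence $\iota/N$ within $O(\varepsilon+\varepsilon^{\alpha-1})$. Fix $\varepsilon$ so that this error is less than $\delta_1$, set $\varepsilon_\alpha:=\varepsilon^2$, and apply Proposition~\ref{prop:mis}.
\end{IEEEproof}

\section{Application to Almost Equiprobable Distributions}
\label{sec:flat}

If an $n\times n$ probability table belongs to $\set P_{n^2}(\rho)$, then \cite[Theorem~1]{Sason18} gives
\begin{align}
I(X;Y)\leq\log n^2-H(P)\leq\frac{\rho\log\rho}{\rho-1}-\log\frac{\mathrm e\rho\log\rho}{\rho-1}.
\end{align}
This bound does not depend on $n$, and it vanishes as $\rho\downarrow1$. We show that the common information of such tables is nevertheless hard to compute, because an arbitrary table can be placed in a corner of a large constant one.

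Throughout this section, $M$ is an $m\times m$ table of mass $\varepsilon\in(0,\frac12]$. The number $u\geq\max\{m,2\}$ is such that all positive entries of $M$ are at least $1/u$. Implied constants are absolute. The first lemma is a quantitative continuity statement; the continuity of $C$ goes back to \cite{Witsenhausen76}.

\begin{lemma}
\label{lem:cont}
Let $0<\vartheta\leq u^{-3}/10$, and let $M'$ be an $m\times m$ table whose entries are within $\vartheta^3$ of those of $M$. Then
\begin{align}
\Phi(M')\leq\Phi(M)+O\bigl(u^2\vartheta\log\tfrac1\vartheta\bigr),\qquad
\Psi(M')\geq\Psi(M)-O\bigl(u^2\vartheta\log\tfrac1\vartheta\bigr).
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:cont}.
\end{IEEEproof}

\begin{lemma}
\label{lem:pad}
Let $J$ be the $n\times n$ all-ones table, and let $J+M$ be obtained by adding $M$ to its upper left corner. There is an absolute constant $c_1$ such that, for $n\geq u^{c_1}$,
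\begin{align}
\bigl|\Phi(J+M)-n^2\log n^2-\Phi(M)\bigr|&\leq n^{-1/50},\label{eq:pad1}\\
\bigl|\Psi(J+M)-\eta(n^2)-\Psi(M)\bigr|&\leq n^{-1/50}.\label{eq:pad2}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pad}.
\end{IEEEproof}

\begin{theorem}
\label{thm:flat}
For every fixed $\rho>1$, it is NP-hard to approximate $C$ within $n^{-3}$ on the $n\times n$ probability tables in $\set P_{n^2}(\rho)$. The same holds for $G$.
\end{theorem}
\begin{IEEEproof}
Let $P_0$ be a probability table from Remark~\ref{rem:poly} (for $C$) or from Theorem~\ref{thm:np} (for $G$), made square by adding zeros. Fix a rational $\varepsilon\in(0,\min\{\frac12,\rho-1\}]$, and let
\begin{align}
M:=\varepsilon P_0,\qquad P:=\frac{J+M}{n^2+\varepsilon}\in\set P_{n^2}(\rho).
\end{align}
The parameter $u$ can be taken polynomial in $N$. By \eqref{eq:scale}, $\Phi(M)=\varepsilon(H(P_0)-C(P_0))$ and $\Psi(M)=\varepsilon G(P_0)+\eta(\varepsilon)$. For $n\geq u^{c_1}$, Lemma~\ref{lem:pad} and \eqref{eq:scale} give
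\begin{align}
C(P)&=H(P)-\frac{n^2\log n^2+\varepsilon H(P_0)-\varepsilon C(P_0)+O(n^{-1/50})}{n^2+\varepsilon},\\
G(P)&=\log(n^2+\varepsilon)+\frac{\eta(n^2)+\eta(\varepsilon)+\varepsilon G(P_0)+O(n^{-1/50})}{n^2+\varepsilon}.
\end{align}
An estimate of $C(P)$ or $G(P)$ within $n^{-3}$ thus yields, in polynomial time, an estimate of $C(P_0)$ or $G(P_0)$ within $O(n^{-1/50}/\varepsilon)$. If $n$ is a sufficiently large power of $N$, this is smaller than the NP-hard errors in Remark~\ref{rem:poly} and Theorem~\ref{thm:np}.
\end{IEEEproof}

\begin{remark}
With $L=n^2$, the entries of a table in $\set P_L(\rho)$ lie in $[1/(\rho L),\rho/L]$. Theorem~\ref{thm:flat} therefore answers the second question of \cite{BrunoV26} affirmatively, for both quantities and for every pair of constants on either side of $1$. It does not exclude approximation within a fixed error on this class.
\end{remark}

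\appendices

\section{Proof of Lemma~\ref{lem:zk}}
\label{app:zk}

Call a bit {\em revealed} if it lies in $\scope(J)$, and a check {\em selected} if it lies in $J$. Consider the array of one clause. Its block has at most four items of $J$, and $t\geq5$. Hence there is an index $g_0$ such that $J$ contains neither the horizontal check $g_0$ nor any bit $r_{g_0,\mathbf l}$ as an item. Likewise, there is an index $\mathbf l_0$ such that $J$ contains neither the vertical check $\mathbf l_0$ nor any bit $r_{g,\mathbf l_0}$ as an item. It follows that $r_{g_0,\mathbf l}$ is revealed exactly when the vertical check $\mathbf l$ is selected. Similarly, $r_{g,\mathbf l_0}$ is revealed exactly when the horizontal check $g$ is selected.

Thus every selected check contains an array bit which occurs in no other selected check, and the check determines this bit from the remaining ones. This proves a). It also shows that the number of ways to satisfy the selected checks does not depend on the values of the revealed shares.

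For b), fix a satisfying assignment of the formula. Choose the shares of each variable uniformly subject to their sum, independently for different variables. Given the shares, choose each array independently and uniformly among the solutions of \eqref{eq:checks}.

We claim that, given the shares, every assignment to the revealed bits of an array which satisfies its selected checks extends to a solution. Fill the unrevealed bits with $g\neq g_0$ and $\mathbf l\neq\mathbf l_0$ arbitrarily. Use $r_{g_0,\mathbf l}$ to satisfy each unselected vertical check $\mathbf l\neq\mathbf l_0$, and use $r_{g,\mathbf l_0}$ to satisfy each unselected horizontal check $g\neq g_0$. Then use $r_{g_0,\mathbf l_0}$ to satisfy the horizontal check $g_0$. Since the clause is satisfied, the right sides of the vertical checks sum to zero, so the vertical check $\mathbf l_0$ holds too. This proves the claim, and in particular the existence of solutions.

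Given the shares, the solutions form an affine space, and restriction is a linear map. The revealed array bits are therefore equiprobable on the assignments satisfying the selected checks. This set depends only on the revealed shares, and its size is constant. Finally, at most $4+4d_0<t$ shares of any variable are revealed, so the revealed shares are independent and equiprobable. This proves b).

\section{Proof of Lemma~\ref{lem:rect}}
\label{app:rect}

Call a bit $i$ {\em fixed} if both $A_i$ and $B_i$ are nonempty. Every row in $A$ agrees with every column in $B$, so in this case $A_i=B_i=\{z_i\}$ for some $z_i$. Set $z_i:=0$ for the other bits, and let $F$ be their number. Let $F'$ be the number of checks which are violated by $z$ and have only fixed bits. Since the formula is far, $z$ violates at least one check in each of at least $\delta_0N$ clauses. Hence
\begin{align}
F'+dF\geq\delta_0N.
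\end{align}
We bound the factors of $Z_AZ_B/Z_*$ separately.
\begin{itemize}
\item A fixed bit contributes $1$.
\item For any other bit, $A_i$ or $B_i$ is empty. It contributes at most $(1+2\lambda)/(1+\lambda)^2\leq\mathrm e^{-\lambda^2/4}$.
\item Let $j$ be a check with only fixed bits. For each of its bits $i$, some column in $B$ assigns the value $z_i$ to $i$. Every element of $A_j$ therefore agrees with $z$. The check contributes at most $1$. If $z$ violates it, then $A_j$ is empty and it contributes $1/(1+\mu)\leq\mathrm e^{-\mu/2}$.
\item Each of the at most $dF$ remaining checks contributes at most $1+2^k\mu\leq\exp(\lambda^2/(8d))$.
\end{itemize}
Since $\lambda^2/8\geq d\mu/2$,
\begin{align}
\log\frac{Z_AZ_B}{Z_*}\leq-\frac{\lambda^2F}8-\frac{\mu F'}2\leq-\frac\mu2\,(dF+F')\leq-\Gamma.
\end{align}

\section{Proof of Lemma~\ref{lem:couple}}
\label{app:couple}

Let $\theta:=2^{-k-d-1}$, and assume that $\lambda\leq\frac12\theta\mathrm e^{-k-1}$. Under $q_A$, the items are present independently, with probabilities $p_j\leq2\lambda$. Order the items, and let $\pi_j$ be the conditional probability under $a$ that $j\in S$, given the membership of the earlier items. By data processing and the chain rule,
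\begin{align}
D(a\|q_A)\geq\sum_j\E\bigl[d_2(\pi_j\|p_j)\bigr],
\end{align}
where $d_2$ is the binary relative entropy. If $\pi_j>\theta$, then $d_2(\pi_j\|p_j)\geq\pi_j\log\frac{\pi_j}{\mathrm ep_j}\geq k\pi_j$.

Generate $S$ sequentially from independent uniform random variables $U_j$ on $[0,1]$, including $j$ when $U_j<\pi_j$. Call $j$ {\em low} if $U_j<\theta$. An item of $S$ which is not low has $\pi_j>\theta$, so
\begin{align}
\label{eq:low}
\E\,|\{j\in S:j\text{ is not low}\}|\leq\frac1k\,D(a\|q_A).
\end{align}
Generate $T$ in the same way from independent uniform random variables $U'_i$, and call a bit $i$ {\em marked} if $U'_i<\theta$. The expected number of unmarked bits in $T$ is at most $\frac1kD(b\|q_B)$.

We now couple the families $(U_j)$ and $(U'_i)$ so that no low item has a marked bit in its scope. For each item $j$ and each bit $i$ in its scope, take an independent Bernoulli variable $\beta_{j,i}$ with mean $\theta^{1/|\scope(\{j\})|}\leq\frac12$. Declare $j$ low if all its variables equal $1$. These events are independent, and each has probability $\theta$. Call a bit $i$ {\em free} if $\beta_{j,i}=0$ for all the at most $d+1$ items whose scope contains it. The bits are free independently, each with probability at least $2^{-d-1}\geq\theta$. Mark the free bits independently, with probabilities chosen so that each bit is marked with total probability exactly $\theta$. Finally, draw each $U_j$ and $U'_i$ uniformly from $[0,\theta)$ or from $[\theta,1]$, as these declarations require. Each of the two families then has the required law.

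A bit in $\scope(S)\cap T$ is either an unmarked bit of $T$, or lies in the scope of an item of $S$ which is not low. Scopes have at most $k$ bits, so \eqref{eq:low} and its counterpart for $T$ give the stated bound. Drawing $\sigma$ and $\tau$ from their conditional laws given $S$ and $T$ completes the coupling.

\section{Proof of Lemma~\ref{lem:cont}}
\label{app:cont}

Take a decomposition $M'=\sum_wm_wa_wb_w^{\mathsf T}$, and note that $|M'|\leq1$. Obtain $a_w^\circ,b_w^\circ$ from $a_w,b_w$ by setting all entries below $\vartheta$ to zero. Discard $w$ if $a_w^\circ(b_w^\circ)^{\mathsf T}$ is positive at a zero entry of $M$. The original component is then at least $m_w\vartheta^2$ at an entry where $M'\leq\vartheta^3$. Hence the discarded components have total mass at most $m^2\vartheta$.

Replace every other component by $m_wa_w^\circ(b_w^\circ)^{\mathsf T}/(1+u\vartheta^3)$. Its mass is $c_wm_w$ with $1-3u\vartheta\leq c_w\leq1$. The new components vanish where $M$ does, and elsewhere their sum is at most $(M+\vartheta^3)/(1+u\vartheta^3)\leq M$. The remainder has mass $O(u^2\vartheta)$. Splitting it into single entries yields a decomposition of $M$.

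For $\Phi$, the entropy of the normalized vector $a_w^\circ$ is at least $H(a_w)-h(m\vartheta)-m\vartheta\log m$, and the same holds for $b_w^\circ$. All these entropies are at most $\log m$. The value of the decomposition therefore decreases by $O(u^2\vartheta\log\frac1\vartheta)$ at most.

For $\Psi$, we have $\eta(m_w)\geq0$ for all $w$, and
\begin{align}
\eta(c_wm_w)=c_w\eta(m_w)+m_w\eta(c_w)\leq\eta(m_w)+3u\vartheta m_w.
\end{align}
The at most $m^2$ single entries contribute $O(u^2\vartheta\log\frac1\vartheta)$. This proves the second bound.

\section{Proof of Lemma~\ref{lem:pad}}
\label{app:pad}

Using $J$ as one component and decomposing $M$ separately gives $\Phi(J+M)\geq n^2\log n^2+\Phi(M)$ and $\Psi(J+M)\leq\eta(n^2)+\Psi(M)$. For the reverse inequalities, it suffices to consider decompositions $\sum_wm_wa_wb_w^{\mathsf T}$ of $J+M$ which are at least as good as the one consisting of $J$ and the single entries of $M$. In each case we extract a table $M'$ close to $M$.

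{\em Proof of \eqref{eq:pad1}.} Write $\Delta(a):=\log n-H(a)$. The value of the decomposition is $(n^2+\varepsilon)\log n^2-K$, where
\begin{align}
K:=\sum_wm_w\bigl(\Delta(a_w)+\Delta(b_w)\bigr)\leq\varepsilon\log n^2\leq\log n.
\end{align}
All row and column sums of $J+M$ lie in $[n,n+\varepsilon]$. Expanding the product therefore gives, for $(x,y)$ in the corner,
\begin{align}
\label{eq:cov}
\sum_wm_w\bigl(a_w(x)-\tfrac1n\bigr)\bigl(b_w(y)-\tfrac1n\bigr)=M(x,y)+O\bigl(\tfrac1n\bigr).
\end{align}
Relative entropy dominates the squared Hellinger distance, so $\Delta(a)\geq(\sqrt{a(x)}-n^{-1/2})^2$. Hence
\begin{align}
\bigl|a(x)-\tfrac1n\bigr|\leq\sqrt{\Delta(a)}\,\bigl(\sqrt{a(x)}+n^{-1/2}\bigr).
\end{align}
Let $\theta:=n^{-1/4}$. By the last inequality, the terms of \eqref{eq:cov} with $a_w(x)\leq\theta$ or $b_w(y)\leq\theta$ have absolute values summing to at most $2\sqrt\theta K$. Each other term equals $m_wa_w(x)b_w(y)(1-O(n^{-3/4}))$. Let $\tilde a_w$ and $\tilde b_w$ retain only those entries of $a_w$ and $b_w$ which lie in the corner and exceed $\theta$. Then, entrywise,
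\begin{align}
M':=\sum_wm_w\tilde a_w\tilde b_w^{\mathsf T}=M+O(n^{-1/8}\log n).
\end{align}

Fix $w$ such that $p:=|\tilde a_w|$ and $q:=|\tilde b_w|$ are positive; both then exceed $\theta$. Put $\xi:=\log n-H(\tilde a_w/p)$ and $\xi':=\log n-H(\tilde b_w/q)$, both of which are at least $\log(n/m)$. The grouping property of entropy gives $\Delta(a_w)\geq p\xi-h(p)$ and $\Delta(b_w)\geq q\xi'-h(q)$. With $s:=p(1-q)+q(1-p)$, it follows that
\begin{align}
\Delta(a_w)+\Delta(b_w)\geq pq(\xi+\xi')+s\log\frac nm-h(p)-h(q).
\end{align}
Both $\min\{p,1-p\}$ and $\min\{q,1-q\}$ are at most $s$, and $h(z)\leq z\log(\mathrm e/z)$. If $s\geq\theta$, then
\begin{align}
h(p)+h(q)\leq2s\log\frac{\mathrm e}\theta\leq s\log\frac nm,
\end{align}
because $n\geq\mathrm e^4m^2$. If $s<\theta$, then $p,q>1-\theta$, and $h(p)+h(q)\leq4pq\,\theta\log(\mathrm e/\theta)$. In both cases,
\begin{align}
\Delta(a_w)+\Delta(b_w)\geq pq\Bigl(\xi+\xi'-4\theta\log\frac{\mathrm e}\theta\Bigr).
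\end{align}
Multiplying by $m_w$ and summing gives
\begin{align}
K\geq|M'|\Bigl(\log n^2-4\theta\log\frac{\mathrm e}\theta\Bigr)-\Phi(M')
\geq\varepsilon\log n^2-\Phi(M')-O(m^2n^{-1/8}\log^2n).
\end{align}
Lemma~\ref{lem:cont}, with $\vartheta=n^{-1/25}$, now proves \eqref{eq:pad1} when $c_1$ is large enough.

{\em Proof of \eqref{eq:pad2}.} The normalized masses $m_w/(n^2+\varepsilon)$ have entropy at most that of the decomposition into $J$ and single entries, which is $O(n^{-2}\log n)$. By Lemma~\ref{lem:maj}, the largest normalized mass is $1-O(n^{-2}\log n)$. Let $R$ be the corresponding component. Then $\Lambda:=J+M-R$ is nonnegative and has mass $O(\log n)$. Let $M'$ be its corner.

Fix $(x,y)$ in the corner. By averaging, there are a row $x'>m$ and a column $y'>m$ such that
\begin{align}
\Lambda(x,y')+\Lambda(x',y)+\Lambda(x',y')\leq\frac{3|\Lambda|}{n-m}.
\end{align}
At these three entries, $R=1-\Lambda$. Since $R$ has rank one,
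\begin{align}
R(x,y)=\frac{R(x,y')\,R(x',y)}{R(x',y')}=1+O\Bigl(\frac{\log n}n\Bigr).
\end{align}
Thus $M'=M+O(n^{-1}\log n)$ entrywise.

As $|R|=n^2-(|\Lambda|-\varepsilon)$, Taylor's formula gives
\begin{align}
\eta(|R|)=\eta(n^2)+(|\Lambda|-\varepsilon)(1+\log n^2)-O(n^{-2}\log^2n).
\end{align}
The restrictions of the other components to the corner decompose $M'$, and their total mass outside the corner is $|\Lambda|-|M'|$. Since $\eta'\geq-(1+\log n^2)$ on $(0,n^2]$, these components contribute at least
\begin{align}
\Psi(M')-(|\Lambda|-|M'|)(1+\log n^2).
\end{align}
Adding the two contributions, and using $|M'|=\varepsilon+O(m^2n^{-1}\log n)$, we get
\begin{align}
\sum_w\eta(m_w)\geq\eta(n^2)+\Psi(M')-O(m^2n^{-1}\log^2n).
\end{align}
Lemma~\ref{lem:cont}, again with $\vartheta=n^{-1/25}$, proves \eqref{eq:pad2}.

\end{document}
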